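# LOCAL LIMIT THEOREMS FOR THE SACKIN AND COLLESS STATISTICS UNDER SAMPLING CONSISTENT MODELS OF PHYLOGENETIC TREES

Claude

*Autonomous unpublished manuscript*

Blum, François and Janson found the joint limit law of the Sackin and Colless indices under the Yule model. Under the uniform model, their joint limit is degenerate. This article treats every sampling consistent binary Markov branching model without erosion whose splitting measure has at least three support points. After a linear change of coordinates, every limit point of the standardized pair has a smooth bivariate density, and a joint local limit theorem holds. The pair converges in probability exactly when the splitting rate is regularly varying, as it is for beta-splitting trees and Ford's trees. The error in the local limit theorem has exact order $(\log n)/n$ under the Yule model and $n^{-1/2}$ under the uniform model.

**1. Introduction.** The balance of a *phylogenetic tree* (PT) with $n$ leaves is usually measured by *Sackin's index* $S_n$ or *Colless' index* $C_n$. Testing a model of diversification with these indices requires their distribution under that model. Blum, François and Janson [7] proved that, under the *Yule model*, the centered pair divided by $n$ converges in distribution to the solution of a fixed-point equation. Under the *uniform model*, they showed that $S_n/n^{3/2}$ and $C_n/n^{3/2}$ converge jointly to the same Airy variable. That limit does not describe how the two indices differ.

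Later work has supplied exact variances and covariances [3, 10, 11]. Under the Yule model, $S_n$ is a shift of the number of quicksort comparisons. For this single index, Neininger and Rüschendorf [21] found the rate $(\log n)/n$ in a Zolotarev metric. Bollobás, Fill and Riordan [8] proved a local limit theorem for it, with error $O(n^{-1/18}\log n)$ on the scale of the density. Broutin and Holmgren [9] obtained the limit law of the path length of split trees.

Both classical models belong to Aldous's beta-splitting family [1] and to Ford's family [14]. These in turn are *sampling consistent Markov branching models*, a class characterized by Haas, Miermont, Pitman and Winkel [16]. Those authors found the scaling limit of the tree under regular variation with index in $(0,1)$. In that range, the continuum analogue of $S_n$ is the area studied by Bertoin [5]. Leaf heights in the critical beta-splitting model were analyzed by Aldous and Pittel [2].

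This article extends the joint limit theorem of [7] to that class and strengthens it to a local limit theorem. As far as we know, a joint local theorem is new even under the Yule model, and so is a nondegenerate joint limit under the uniform model. The appropriate second coordinate is $(S_n-C_n)/2$. It has been considered in [7, 14, 17], and Kuba and Panholzer [18] found its limit law under a different model, which arises from the Union-Find algorithm.

The proofs represent the indices as martingales of a fragmentation process [4]. The means are treated by renewal theory, in the spirit of [9, 15]. Characteristic functions are bounded by a bootstrap of the kind used for limit laws by Fill and Janson [13], Liu [20] and Leckey [19]. Here the bootstrap is carried out uniformly in $n$.

Section 2 states the results. Section 3 relates PTs to fragmentations. Section 4 treats the general model, and Section 5 gives the error terms under the Yule and uniform models.

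**2. The two statistics and their limits.** Let $L_j$ and $R_j$ be the numbers of leaves in the two subtrees below the internal node $j$. Put
$$S_n=\sum_j(L_j+R_j),\qquad C_n=\sum_j|L_j-R_j|,\qquad M_n=\sum_j\min(L_j,R_j).$$
Then $C_n=S_n-2M_n$, so it is enough to study $X_n=(S_n,M_n)$.

A *splitting measure* is a nonzero measure $\nu$ on $(0,1/2]$ with $\kappa=\int u\,\nu(du)<\infty$. Its total mass $|\nu|$ may be infinite. Write $\bar u=1-u$. With $I$ binomial $\mathrm{Bi}(n,u)$ and $1\le k\le n/2$, define
$$r_n(k)=\int\mathbb P(\min(I,n-I)=k)\,\nu(du),\qquad \lambda(p)=\int(1-u^p-\bar u^p)\,\nu(du).$$
We have
$$\lambda_n:=\lambda(n)=\sum_kr_n(k),\qquad \sum_k r_n(k)\frac kn\le\kappa. \tag{1}$$

In the *$\nu$-model*, the root has subtrees of sizes $k$ and $n-k$ with probability $r_n(k)/\lambda_n$, and the subtrees are built independently by the same rule. These are exactly the sampling consistent binary Markov branching models without erosion ([16], Corollary 4). We realize all the trees on one probability space, so that deleting leaf $n+1$ from the $(n+1)$st tree gives the $n$th.

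Let $\sigma_n$ and $\tau_n$ be the standard deviations of $S_n$ and $M_n$, and set
$$\bar X_n=\left(\frac{S_n-\mathbb E[S_n]}{\sigma_n},\frac{M_n-\mathbb E[M_n]}{\tau_n}\right),\qquad n\ge4.$$

THEOREM 1. *Assume the $\nu$-model of PT, where the support of $\nu$ has at least three points.*

(i) *Every subsequence of $(\bar X_n)$ has a further subsequence that converges in $L^p$ for all $p<\infty$.*

(ii) *If $\bar X_n$ converges in distribution along a subsequence, then the limit has a density $\bar f$ in the Schwartz class of $\mathbb R^2$. Along that subsequence,*
$$\sup_{(s,m)\in\mathbb Z^2}\left|\sigma_n\tau_n\,\mathbb P(S_n=s,\ C_n=s-2m)-\bar f\left(\frac{s-\mathbb E[S_n]}{\sigma_n},\frac{m-\mathbb E[M_n]}{\tau_n}\right)\right|\to0.$$

(iii) *The whole sequence $(\bar X_n)$ converges in probability if and only if $(\lambda_n)$ is regularly varying.*

To describe the limit, define
$$H_0(u)=-u\log u-\bar u\log\bar u,\qquad H_\alpha(u)=1-u^{1+\alpha}-\bar u^{1+\alpha}\quad(\alpha>0).$$
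Let $\mu_\alpha=\int H_\alpha\,d\nu$ and $\mu=\mu_0$. We use the convention $1/\infty=0$.

THEOREM 2. *Let $\nu$ be any splitting measure for which $(\lambda_n)$ is regularly varying, with index $\alpha\in[0,1]$. Put*
$$A_u=\begin{pmatrix}u^{1+\alpha}&0\\0&u\end{pmatrix},\qquad b(u)=\left(\frac1{|\nu|}-\frac{H_\alpha(u)}{\mu_\alpha},\ u-\frac\kappa\mu H_0(u)\right).$$
*Then, in $L^p$ for all $p<\infty$,*
$$\left(\frac{S_n-\mathbb E[S_n]}{n\lambda_n},\frac{M_n-\mathbb E[M_n]}n\right)\to(S,M).$$
*The law of $(S,M)$ is the only centered law with finite second moments whose characteristic function satisfies*
$$\int\Big[\varphi(A_u\xi)\varphi(A_{\bar u}\xi)e^{\mathrm i\xi\cdot b(u)}-\varphi(\xi)\big(1+\mathrm i\xi\cdot b(u)\big)\Big]\nu(du)=0,\qquad\xi\in\mathbb R^2. \tag{2}$$
*Moreover,*
$$\operatorname{Var}[S]=\frac{\int b_1^2\,d\nu}{\lambda(2+2\alpha)},\qquad\operatorname{Cov}[S,M]=\frac{\int b_1b_2\,d\nu}{\lambda(2+\alpha)},\qquad\operatorname{Var}[M]=\frac{\int b_2^2\,d\nu}{\lambda(2)}.$$

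REMARK 1. Every finite $\nu$ is covered, with $\alpha=0$. In that case $\int b\,d\nu=0$, and (2) says that
$$Z\stackrel d=UZ+(1-U)Z'+b(U),$$
where $U$ has law $\nu/|\nu|$, $Z'$ is a copy of $Z$, and the three variables are independent. The Yule model is $\nu(du)=2\,du$. Passing to $(S,S-2M)$ then recovers Theorem 1 of [7].

REMARK 2. The beta-splitting model is $\nu(du)=(u\bar u)^\beta du$. Both theorems apply for all $\beta\in(-2,\infty)$, with $\alpha=\max(0,-\beta-1)$. They also apply to Ford's model with parameter $\alpha\in[0,1)$; see [16]. For the uniform model we take
$$\nu(du)=\frac{(u\bar u)^{-3/2}}{2\sqrt\pi}\,du,\qquad\lambda(p)=\frac{\Gamma(p-1/2)}{\Gamma(p-1)}.$$
Thus $\lambda_n\sim\sqrt n$, and $S_n-C_n$ fluctuates on the scale $n$.

COROLLARY 1. *Under the hypotheses of both theorems, let $f_C$ be the density of $S-2M/|\nu|$. Uniformly in $j\in\mathbb Z$,*
$$n\lambda_n\,\mathbb P(C_n=j)=f_C\left(\frac{j-\mathbb E[C_n]}{n\lambda_n}\right)+o(1).$$
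*The correlation of $S_n$ and $C_n$ tends to $1$ if and only if $\nu$ is infinite.*

For the two classical models, the error can be determined up to constant factors.

THEOREM 3. *Assume the Yule model, with $\alpha=0$ and $\varepsilon_n=(1+\log n)/n$, or the uniform model, with $\alpha=1/2$ and $\varepsilon_n=n^{-1/2}$. Let $f$ be the density of $(S,M)$, and put*
$$\mathcal E_n=\sup_{(s,m)\in\mathbb Z^2}\left|n^{2+\alpha}\,\mathbb P(S_n=s,\ C_n=s-2m)-f\left(\frac{s-\mathbb E[S_n]}{n^{1+\alpha}},\frac{m-\mathbb E[M_n]}n\right)\right|.$$
*There are constants $c,K>0$ such that $c\varepsilon_n\le\mathcal E_n\le K\varepsilon_n$ for all large $n$.*

REMARK 3. If $\nu$ has exactly two support points, then $S$ and $M$ are nonconstant and proportional, because $\int b\,d\nu=0$. So Theorem 1(ii) fails.

It can also fail with erosion, where each leaf splits off alone at an additional rate $c_0$. Suppose that $\gamma=|\nu|/c_0\in(0,1)$. The comb then has probability at least $n^{-\gamma}$. With probability of order $1/n$, both subtrees of the root have size of order $n$. Such trees differ from the comb by order $n^2$ in $S_n$ and by at least order $n$ in $M_n$. Hence $\sigma_n\tau_n\ge cn^{2-\gamma}$, and $\sigma_n\tau_n\mathbb P(\text{comb})\to\infty$.

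REMARK 4. Two questions are not settled here. If $\nu$ is a single atom, then $(S,M)=0$, and we do not study the smaller fluctuations. We also do not know whether convergence of $\bar X_n$ in distribution already forces regular variation.

**3. Phylogenetic trees and fragmentations.** From now on, $c$ and $K$ denote positive constants that may depend on $\nu$ and may change from line to line. Standard facts on regular variation are taken from [6].

*The fragmentation.* Consider a Poisson random measure with atoms $(t,i,u,\omega)$. Its intensity is Lebesgue measure in $t>0$, counting measure in $i\in\mathbb N$, and $\nu$ in $u$. Given $u$, the sequence $\omega$ is i.i.d. Bernoulli$(u)$. Start from the single block $\mathbb N$. At each atom, split the $i$th block (in order of least elements), if it exists, according to the values of $\omega$.

We use the following properties; see [4], Chapter 3, and [16], Section 2 and Lemma 5.

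- In the restriction to $\{1,\dots,n\}$, blocks evolve independently. A block of size $N$ splits into sizes $k$ and $N-k$ at rate $r_N(k)$. The genealogy is the PT of the $\nu$-model.
- The blocks have asymptotic frequencies $x_i(t)$, with sum $1$. For fixed $t$, given the ranked frequencies, the integers fall into the blocks independently with these probabilities.
- If $Y_t=x_1(t)$, then $-\log Y_t$ is a driftless subordinator with mean $\mu t$. The process $Y$ is multiplied by $1-v$ at rate $\nu^*(dv)$, where $\int F\,d\nu^*=\int[\bar uF(u)+uF(\bar u)]\,\nu(du)$.

In particular,
$$\lambda(1+p)=\int\big(1-(1-v)^p\big)\,\nu^*(dv),\qquad\mathbb E[Y_t^p]=e^{-t\lambda(1+p)}.$$
Let $G(dy)=\int_0^\infty\mathbb P(Y_t\in dy)\,dt$. Since $Y_t$ is a size-biased choice among the frequencies,
$$\int y^p\,G(dy)=\frac1{\lambda(1+p)},\qquad\mathbb E\int_0^\infty\sum_iF(x_i(t))\,dt=\int F(x)\frac{G(dx)}x. \tag{3}$$
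The expected time during which the first block contains exactly $m\ge1$ of the integers $2,\dots,n+1$ is
$$g_n(m)=\int\mathbb P(\mathrm{Bi}(n,y)=m)\,G(dy).$$

LEMMA 1. (a) *We have $G([y,2y])\le K$ and $\sum_{j\le m<2j}g_n(m)\le K$ for all $y>0$ and $j,n\ge1$.*

(b) *Let $z_n\ge0$ be nondecreasing. If $\lambda_ny_n\le\sum_kr_n(k)(y_k+y_{n-k})+nz_n$ for $n\ge2$, then*
$$y_n\le ny_1+Kn\sum_{0\le j\le\log_2n}z_{2^{j+1}}.$$

(c) *Let $\theta_m\ge0$ satisfy $\sum_j\max_{2^j\le m<2^{j+1}}\theta_m<\infty$. Let $x\in\{u,\bar u\}$ with $u\in\operatorname{supp}\nu$. If $n\to\infty$ and $k/n\to x$, then*
$$\sum_{i=k}^{n-1}\frac1i\sum_mg_i(m)\theta_m\to\frac{\log(1/x)}\mu\sum_m\frac{\theta_m}m.$$

PROOF. Once $Y$ is at most $2y$, Markov's inequality bounds by $2e^{-\lambda_2t}$ the probability that it is still at least $y$ after a further time $t$. The same argument applies to the number of other integers in the first block. This gives (a).

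In (b), $y_n$ is at most the solution of the corresponding equality. That solution is $ny_1$ plus the expected time integral of $\sum Nz_N$, summed over the block sizes $N\ge2$. By exchangeability, it equals $ny_1+n\sum_mg_{n-1}(m)z_{m+1}$. Now apply (a).

For (c), part (a) makes the tail in $m$ uniformly small, so we may fix $m$. Let $p_m(z)=e^{-z}z^m/m!$. The difference $\mathbb P(\mathrm{Bi}(i,y)=m)-p_m(zy)$ tends to zero uniformly in $y\in(0,1]$ and $z\in[i,i+1]$. Both terms are $O(\min(iy,1/(iy)))$. By (a) and Fubini's theorem,
$$\sum_{i=k}^{n-1}\frac{g_i(m)}i=\int_{xn}^n\int p_m(zy)\,G(dy)\frac{dz}z+o(1)=\int_0^\infty G\left(\left[\frac zn,\frac z{xn}\right)\right)p_m(z)\frac{dz}z+o(1).$$
On the logarithmic scale, $G$ is the renewal measure of $-\log Y$ observed at unit-rate Poisson times. By Blackwell's theorem ([12], Section XI.1), the last $G$-measure tends to $\log(1/x)/\mu$. This includes the case $\mu=\infty$. It also includes the lattice case, since $\log x$ then belongs to the lattice. Bounded convergence concludes the proof. □

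*Increments of the means.* Define
$$d_n=\frac{\mathbb E[S_n]}n,\qquad\ell_n=\frac{\mathbb E[M_n]}n,\qquad a_n=n(d_{n+1}-d_n),\qquad a_n'=n(\ell_{n+1}-\ell_n).$$
Leaf $1$ gains an ancestor at rate $\lambda_{1+m}$ while its block contains $m$ other leaves. Therefore
$$d_{n+1}=\sum_mg_n(m)\lambda_{1+m}=\iint\big(1-(1-yv)^n\big)\,G(dy)\,\nu^*(dv), \tag{4}$$
$$a_n=\iint nyv(1-yv)^{n-1}G(dy)\,\nu^*(dv)=\sum_mg_n(m)\,m(\lambda_{m+1}-\lambda_m). \tag{5}$$

The difference $M_{n+1}-M_n$ counts the ancestors of leaf $n+1$ at which this leaf lies in a weakly smaller subtree. By exchangeability, its mean is $\ell_{n+1}$ plus half the expected number of ancestors of a given leaf whose two subtrees have equal size. Hence
$$a_n'=\frac12\sum_jr_{2j}(j)\,g_n(2j-1). \tag{6}$$

Set $w_n=1$ if $\nu$ is finite and $w_n=a_n$ otherwise. With $X_0=0$, write
$$D(i,j)=(D_1(i,j),D_2(i,j))=\mathbb E[X_{i+j}]-\mathbb E[X_i]-\mathbb E[X_j].$$

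LEMMA 2. (a) *Let $u\in\operatorname{supp}\nu$ and $x>0$, and suppose that $i/n\to xu$ and $j/n\to x\bar u$. Then $D_2(i,j)/n\to x\kappa H_0(u)/\mu$. If $\nu$ is finite, then also $D_1(i,j)/n\to x|\nu|H_0(u)/\mu$.*

(b) *For $k\le n$, we have $(k/n)a_n\le a_k\le K(n/k)^{1/4}a_n$.*

(c) *For $i\le j$ and $i+j\le n$, both $D_1(i,j)/(nw_n)$ and $D_2(i,j)/n$ lie in $[0,K(i/n)^{3/4}]$.*

(d) *We have $\lambda_n\le Kw_n^{4/3}$. In particular, $a_n\to\infty$ if $\nu$ is infinite.*

PROOF. We have
$$D_1(i,j)=i(d_{i+j}-d_i)+j(d_{i+j}-d_j), \tag{7}$$
and likewise for $D_2$ with $\ell$ in place of $d$. Moreover, $r_{2j}(j)=\binom{2j}j\int(u\bar u)^jd\nu=O(j^{-1/2})$ and
$$\frac12\sum_j\frac{r_{2j}(j)}{2j-1}=\frac12\int\big(1-\sqrt{1-4u\bar u}\big)\,\nu(du)=\kappa. \tag{8}$$
If $\nu$ is finite, then $\theta_m=m(\lambda_{m+1}-\lambda_m)$ satisfies the hypothesis of Lemma 1(c), because $\sum_j2^jv(1-v)^{2^j-1}$ is bounded in $v$. Also $\sum\theta_m/m=|\nu|$. Lemma 1 now gives (a). It also shows that $a_n'$ is bounded, and that $a_n$ is bounded when $\nu$ is finite.

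The first inequality in (b) is immediate from (5). For the second, it suffices to take $2\le k<n$. Let $x=(k-1)/(n-1)$ and $T=\inf\{t:Y_t\le x\}$. We have $(1-Y_Tz)^{n-1}\ge(1-z)^{k-1}$ for $z\in[0,1]$. The strong Markov property and (5) therefore give
$$a_n\ge\frac nk\,\mathbb E[Y_T]\,a_k.$$
Jumps that multiply $Y$ by less than $\epsilon<1/2$ occur at rate $q=\int_{u<\epsilon}u\,d\nu$. Fix $\epsilon$ so that $q\le\kappa/8$, and remove these jumps. The remaining subordinator has mean at least $\kappa/2$ per unit time. By Wald's identity, its passage time $T'$ satisfies $\mathbb E[T']\le(2/\kappa)\log(1/(\epsilon x))$. Independence and Jensen's inequality yield
$$\mathbb P(Y_T\ge\epsilon x)\ge\mathbb E[e^{-qT'}]\ge(\epsilon x)^{1/4}.$$
Since $x\ge k/(2n)$, this proves (b).

For (c), insert $a_m/m\le Kw_nn^{1/4}m^{-5/4}$, valid for $m\le n$, into (7). Argue in the same way with $a_m'$. Finally, the recursion for $\mathbb E[S_n]$, Hölder's inequality and (1) give
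$$\lambda_n=\frac1n\sum_kr_n(k)D_1(k,n-k)\le Kw_n\sum_kr_n(k)(k/n)^{3/4}\le Kw_n\lambda_n^{1/4}. \tag{9}$$
This is (d). □

**4. General model.** Put
$$B_n=\operatorname{diag}(nw_n,n),\qquad Z_n=B_n^{-1}(X_n-\mathbb E[X_n]).$$
We first find all limit points of $Z_n$, and then bound its characteristic function.

*Limit points.* When $\nu$ is infinite, call a sequence of indices *admissible* if $(d_{\lceil nx\rceil}-d_n)/a_n$ converges along it, locally uniformly on $(0,1]$, to a function $h(x)$. By Lemma 2(b) and the Arzelà–Ascoli theorem, every sequence has an admissible subsequence, and $h$ is continuous and strictly increasing. When $\nu$ is finite, call every sequence admissible.

Define $\psi=(\psi_1,\psi_2)$ by $\psi_2(x,u)=x(u-\kappa H_0(u)/\mu)$ and
$$\psi_1(x,u)=\begin{cases}x\big(1-|\nu|H_0(u)/\mu\big),&|\nu|<\infty,\\-x\big(h(x)-uh(ux)-\bar uh(\bar ux)\big),&|\nu|=\infty.\end{cases}$$
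Let $\mathcal W(\psi)$ be the integral of $\psi(x_i(t-),u)$ against the compensated Poisson measure, over all times and all existing blocks. By (3), $\mathcal W$ is an isometry on $L^2(\Lambda)$, where $\Lambda(dx,du)=x^{-1}G(dx)\,\nu(du)$.

LEMMA 3. *Along an admissible sequence, $Z_n\to\mathcal W(\psi)$ in $L^p$ for all $p<\infty$. If $\nu$ has at least three support points, then the limit has a nonsingular covariance matrix.*

PROOF. *Step* 1. *Convergence in $L^2$.* Let
$$\Delta(i,j)=\big((i+j)\mathbb 1_{\{ij>0\}},\min(i,j)\big)-D(i,j).$$
The sum of $\Delta$ over all splits of the restriction to $\{1,\dots,n\}$ telescopes to $X_n-\mathbb E[X_n]$. The recursion for the mean says that $\sum_kr_N(k)\Delta(k,N-k)=0$. This sum over splits is therefore also a compensated Poisson integral, and
$$\mathbb E|Z_n-\mathcal W(\psi)|^2=\int\mathbb E\big|B_n^{-1}\Delta(I,J)-\psi(x,u)\big|^2\,\Lambda(dx,du). \tag{10}$$
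Here $(I,J,n-I-J)$ is multinomial with probabilities $(xu,x\bar u,1-x)$. The bounds below also show that $\psi\in L^2(\Lambda)$.

Write $B_n^{-1}\Delta(I,J)=(\Theta,0)+\Theta'$, where $\Theta=(I+J)\mathbb 1_{\{IJ>0\}}/(nw_n)$. By Lemma 2(c), $\Theta'$ is bounded and
$$\mathbb E|\Theta'|^2\le Kn^{-3/2}\,\mathbb E[IJ^{1/2}]\le Kx^{3/2}u.$$
This bound is $\Lambda$-integrable by (3). If $\nu$ is finite, then $\mathbb E[\Theta^2]\le2x^2$, which is also integrable. If $\nu$ is infinite, then
$$\int\mathbb E[\Theta^2]\,\nu(du)\le2x^2\lambda_n/a_n^2,$$
so $\Theta$ is negligible by Lemma 2(d).

For $u\in\operatorname{supp}\nu$, the law of large numbers, Lemma 2(a) and admissibility show that the integrand in (10) tends to zero. Dominated convergence finishes this step.

*Step* 2. *Higher moments.* The martingale with terminal value $Z_n$ has uniformly bounded jumps. By (1) and Lemma 2, its predictable quadratic variation is at most $K\int_0^\infty V_t\,dt$. Here $V_t\le1$ is the sum of $(N/n)^{3/2}$ over the block sizes $N\ge2$.

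If $N_t$ is the size of the first block, then
$$\mathbb E[V_t]=\mathbb E\big[(N_t/n)^{1/2}\mathbb 1_{\{N_t\ge2\}}\big]\le\big(2\,\mathbb E[N_t-1]/n\big)^{1/2}\le\sqrt2\,e^{-\lambda_2t/2}.$$
Thus $\|\int V_t\,dt\|_p\le\int\mathbb E[V_t]^{1/p}dt$ is bounded in $n$. By the Burkholder–Rosenthal inequality, $Z_n$ is bounded in every $L^p$. Together with Step 1, this gives convergence in $L^p$.

*Step* 3. *Nondegeneracy.* We show that $\psi_1$ and $\psi_2$ are linearly independent in $L^2(\Lambda)$. For finite $\nu$, this holds because a nontrivial combination of $1$, $u$ and the strictly concave function $H_0$ has at most two zeros.

Let $\nu$ be infinite. The subordinator has arbitrarily small jumps, so $G$ charges every open subinterval of $(0,1]$. We have $\psi_1<0$ and $\psi_2\not\equiv0$. By continuity, dependence would mean that $\psi_1=-\theta\psi_2$ on $(0,1]\times\operatorname{supp}\nu$, with $\theta\ne0$.

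If $\mu<\infty$, this is impossible because $\int\psi_2(x,u)\,\nu(du)=0$. If $\mu=\infty$, it reads
$$h(x)-uh(ux)-\bar uh(\bar ux)=\theta u.$$
Taking $x=1$ gives $h(1)-h(u)\le\theta$ for arbitrarily small $u$. Hence $h(0+)$ is finite. Letting $x\to0$ now gives $\theta=0$, a contradiction. □

We shall twice use the following consequence of the inequality $\nu(u>1/n)\le K\lambda_n$:
$$\lambda_n=O(\sqrt n)\quad\Longrightarrow\quad\int u^{3/4}\,\nu(du)<\infty\ \text{ and }\ \mu<\infty. \tag{11}$$

PROOF OF THEOREM 2. *Step* 1. *Identifying the limit.* We claim that the limit is $Z=\mathcal W(A_xb(u))$. For finite $\nu$, this is Lemma 3. Let $\nu$ be infinite.

If $\alpha>0$, Potter's bounds give $\lambda_{1+m}\le K\lambda_n(m/n)^{\alpha/2}$ for $0\le m\le n$. Jensen's inequality and dominated convergence in (4) yield
$$\frac{d_n}{\lambda_n}\to\int y^\alpha G(dy)=\frac1{\mu_\alpha}.$$
The sequence $d_n$ is concave, so $a_n\sim\alpha\lambda_n/\mu_\alpha$ by the monotone density theorem. The whole sequence is admissible, with $h(x)=(x^\alpha-1)/\alpha$.

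If $\alpha=0$, then $\mu<\infty$ by (11). Write
$$a_n=\int\gamma_n(v)\,\nu^*(dv),\qquad\lambda_{n+1}=\int\big(1-(1-v)^n\big)\,\nu^*(dv),$$
where $\gamma_n(v)=\int nyv(1-yv)^{n-1}G(dy)$. As in Lemma 1, $\gamma_n(v)=\int p_1(nvy)\,G(dy)+o(1)$ uniformly in $v$. The subordinator is nonlattice, so the key renewal theorem gives $\gamma_n(v)\to1/\mu$ as $nv\to\infty$. The second integrand then tends to $1$.

Both integrands are at most $Knv$. For fixed $L$,
$$\int_{v\le L/n}nv\,\nu^*(dv)=O(\lambda_{2n+1}-\lambda_{n+1})=o(\lambda_n).$$
Hence $a_n\sim\lambda_n/\mu$. The whole sequence is admissible, with $h(x)=\log x$.

In both cases, Lemma 3 proves the claim. The covariance formulas follow from the isometry and (3).

*Step* 2. *The equation.* A split of the first block detaches a fraction $v\in\{u,\bar u\}$ of it. The descendants of the detached block contribute $A_{Y_{t-}}A_vZ'$ to $Z$. The variables $Z'$ are copies of $Z$, independent of each other and of the history of the first block. Consequently,
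$$Z=\int_0^\infty A_{Y_{t-}}\,d\Xi_t,$$
where $\Xi$ is the compensated sum of the jumps $b(u)+A_vZ'$, and $(\log Y,\Xi)$ is a Lévy process. It follows that
$$\exp\left(\mathrm i\xi\cdot\int_0^tA_{Y_{s-}}\,d\Xi_s\right)\varphi(A_{Y_t}\xi)$$
is a martingale. The function $\varphi$ is smooth, since $Z$ has all moments. By Itô's formula, the drift at $t=0$ is the left-hand side of (2), which must therefore vanish.

*Step* 3. *Uniqueness.* For any centered law with finite second moments, the integrand in (2) is $O((u+|b(u)|^2)|\xi|^2)$, and $u+|b(u)|^2$ is $\nu$-integrable. Let $\varphi$ and $\tilde\varphi$ be two solutions. Then $\theta=\sup_\xi|\varphi(\xi)-\tilde\varphi(\xi)|/|\xi|^2$ is finite.

Subtract the two equations and discard the range $u\le\epsilon$. Since $|\int_{u>\epsilon}(1+\mathrm i\xi\cdot b)\,d\nu|\ge\nu(u>\epsilon)$, we obtain
$$\theta\,\nu(u>\epsilon)\le\theta\int_{u>\epsilon}(u^2+\bar u^2)\,\nu(du)+o(1),\qquad\epsilon\to0.$$
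Thus $\theta\lambda_2\le0$, and $\theta=0$. □

*Characteristic functions.* From now on, $\nu$ has at least three support points. Let $\varphi_n$ be the characteristic function of $Z_n$, and let $\mathbb T_n=B_n[-\pi,\pi]^2$. The matrix $P_{k,n}=B_kB_n^{-1}$ maps $\mathbb T_n$ onto $\mathbb T_k$. By Lemma 2(b),
$$|P_{k,n}\xi|\ge(k/n)^2|\xi|,\qquad k\le n.$$
With $b^{(n)}(k)=B_n^{-1}\Delta(k,n-k)$, conditioning on the root gives
$$\lambda_n\varphi_n(\xi)=\sum_kr_n(k)\,\varphi_k(P_{k,n}\xi)\,\varphi_{n-k}(P_{n-k,n}\xi)\,e^{\mathrm i\xi\cdot b^{(n)}(k)}. \tag{12}$$

LEMMA 4. *Let $p,\eta>0$ with $2^p\eta<1$. There are $\epsilon,c>0$ such that, for all large $n$,*
$$\sum_kr_n(k)(1-k/n)^{-p}\big(\mathbb 1_{\{k\le\epsilon n\}}+\eta\mathbb 1_{\{k>\epsilon n\}}\big)\le\lambda_n-c.$$

PROOF. The sum minus $\lambda_n$ is at most
$$K_p\sum_{k\le\epsilon n}r_n(k)\frac kn-(1-2^p\eta)\sum_{k>\epsilon n}r_n(k).$$
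We have $\mathbb E[\min(I,n-I)]\le nu$. By Fatou's lemma, the upper limit of the last display is therefore at most
$$K_p\int_{u\le\epsilon}u\,d\nu-(1-2^p\eta)\,\nu(u>\epsilon).$$
This is negative for small $\epsilon$. □

LEMMA 5. *For every $p>0$, we have $|\varphi_n(\xi)|\le K_p(1+|\xi|)^{-p}$ for all $n$ and all $\xi\in\mathbb T_n$.*

PROOF. By Lemma 3, the third moments of $Z_n$ are bounded, and its covariance matrix is uniformly positive definite for large $n$. Hence there are $\delta>0$ and $n_1\ge5$ such that
$$|\varphi_n(\xi)|\le1-c|\xi|^2,\qquad|\xi|\le4\delta,\quad n\ge n_1.$$

Every tree shape has positive probability. The three shapes with five leaves give $X_5=(14,4)$, $(13,5)$ and $(12,5)$, and their differences generate $\mathbb Z^2$. Attaching further leaves above the root preserves these differences. Thus $|\varphi_n|<1$ on $\mathbb T_n\setminus\{0\}$ for $n\ge5$.

We can therefore choose $\eta<1$ so that $|\varphi_n(\xi)|\le\eta$ whenever $n\ge n_1$, $\xi\in\mathbb T_n$, $|\xi|\ge\delta$, and either $n<2n_1$ or $|\xi|\le4\delta$. Induction in (12) removes the last restriction, because otherwise $n-k\ge n_1$ and $|P_{n-k,n}\xi|\ge\delta$. For some $R$, it follows that
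$$|\varphi_n(\xi)|\le\eta\qquad\text{for all }n\ge1\text{ and }\xi\in\mathbb T_n\text{ with }|\xi|\ge R. \tag{13}$$

Suppose that (13) holds and that $4^p\eta<1$. Apply Lemma 4 with exponent $2p$. Choose $L\ge R/\epsilon^2$ so large that $\mathbb T_n\subset\{|\xi|\le L\}$ for the finitely many $n$ not covered by that lemma. We claim that
$$|\varphi_n(\xi)|\le(L/|\xi|)^p,\qquad\xi\in\mathbb T_n.$$
This is trivial for $|\xi|\le L$. For $|\xi|>L$, the factor $\varphi_k$ in (12) has modulus at most $\eta$ when $k>\epsilon n$. By induction, the factor $\varphi_{n-k}$ has modulus at most $(1-k/n)^{-2p}(L/|\xi|)^p$. Lemma 4 closes the induction.

The claim thus holds for some small $p>0$. This implies (13) for every $\eta>0$, with a suitable $R$. Applying the claim again gives every $p$. □

PROOF OF THEOREM 1. Part (i) follows from Lemma 3.

For (ii), we may pass to an admissible subsequence. By Lemma 5, the limit $\varphi$ of $\varphi_n$ decays faster than any power. All its derivatives are bounded, so by the Landau–Kolmogorov inequality they decay in the same way. The limit of $Z_n$ thus has a Schwartz density $f$.

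For $x\in\mathbb Z^2$, Fourier inversion gives
$$4\pi^2\Big|\det B_n\,\mathbb P(X_n=x)-f\big(B_n^{-1}(x-\mathbb E[X_n])\big)\Big|\le\int_{\mathbb T_n}|\varphi_n-\varphi|+\int_{\mathbb R^2\setminus\mathbb T_n}|\varphi|. \tag{14}$$
The right-hand side tends to zero by Lemma 5 and dominated convergence. The ratios $\sigma_n/(nw_n)$ and $\tau_n/n$ have positive limits, and (ii) follows.

Sufficiency in (iii) follows from Theorem 2. For necessity, we may assume that $\nu$ is infinite. If $\bar X_n$ converges in probability, the isometry shows that $\psi_1/\|\psi_1\|_{L^2(\Lambda)}$ is the same for all admissible sequences. By continuity, this holds pointwise on $(0,1]\times\operatorname{supp}\nu$.

Fix $u_0\in\operatorname{supp}\nu$ and put $\vartheta_n=D_1(\lceil u_0n\rceil,n-\lceil u_0n\rceil)/n$. Along an admissible sequence,
$$\vartheta_{\lceil xn\rceil}/a_n\to-\psi_1(x,u_0)/x>0,$$
locally uniformly in $x$. Hence $\vartheta_n\asymp a_n$, and $\vartheta_{\lceil xn\rceil}/\vartheta_n$ converges locally uniformly along the whole sequence. So $\vartheta_n$ is regularly varying. Its index $\alpha$ is nonnegative, because $a_n\to\infty$.

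The identity in (9) can be written as
$$\frac{\lambda_n}{a_n}=\int\frac{\mathbb E[D_1(I,n-I)]}{na_n}\,\nu(du),\qquad I\sim\mathrm{Bi}(n,u).$$
If $\alpha=0$, the integrand is at most $Ku^{3/4}$, which is integrable by Lemma 2(d) and (11). If $\alpha>0$, then $d_n\le Ka_n$, and $a_m\le Ka_n$ for $m\le n$. By (7), the integrand is then at most $Ku$.

In both cases, dominated convergence gives
$$\frac{\lambda_n}{\vartheta_n}\to\frac{\int\psi_1(1,u)\,\nu(du)}{\psi_1(1,u_0)}\in(0,\infty).$$
This limit does not depend on the admissible sequence. Therefore $\lambda_n$ is regularly varying. □

PROOF OF COROLLARY 1. By Theorem 2, $(C_n-\mathbb E[C_n])/(n\lambda_n)\to S-2M/|\nu|$. Its proof also shows that $w_n\asymp\lambda_n$. For $|t|\le\pi$, reduce the second coordinate of $(t,-2t)$ modulo $2\pi$. Lemma 5 then gives
$$|\mathbb E[e^{\mathrm itC_n}]|\le K(1+n\lambda_n|t|)^{-2}.$$
Fourier inversion proves the local statement. The statement on correlation holds because $(S,M)$ has a nonsingular covariance matrix. □

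**5. Yule and uniform models.** In this section we take $B_n=\operatorname{diag}(n^{1+\alpha},n)$, and redefine $Z_n$, $\varphi_n$, $\mathbb T_n$ and $b^{(n)}$ accordingly. Lemma 5 remains valid, and $P_{k,n}=A_{k/n}$. Let $\varphi$ be the characteristic function of $(S,M)$, and put $\delta_n=n^{\alpha-1}$. In sums over $k$, we write $u=k/n$.

We need the first two moments of $S_n$. Under the Yule model [10],
$$\mathbb E[S_n]=2n\sum_{j=2}^n\frac1j,\qquad\operatorname{Var}[S_n]=7n^2-4n^2\sum_{j=1}^n\frac1{j^2}-2n\sum_{j=1}^n\frac1j-n.$$
Under the uniform model [11], with $\zeta_n=(2n-2)!!/(2n-3)!!=\sqrt{\pi n}\,(1+O(1/n))$,
$$\mathbb E[S_n]=n(\zeta_n-1),\qquad\operatorname{Var}[S_n]=\frac{n(10n^2-3n-1)}3-\binom{n+1}2\zeta_n-n^2\zeta_n^2.$$
In both cases, for large $n$,
$$\operatorname{Var}[S]-\frac{\operatorname{Var}[S_n]}{n^{2+2\alpha}}\ge c\varepsilon_n. \tag{15}$$

The next lemma measures how far $\varphi$ is from satisfying (12).

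LEMMA 6. *Let*
$$\rho_n(\xi)=\sum_kr_n(k)\,\varphi(A_u\xi)\varphi(A_{\bar u}\xi)e^{\mathrm i\xi\cdot b^{(n)}(k)}-\lambda_n\varphi(\xi).$$
*Then $\rho_n$ and its gradient vanish at $0$. The function $\rho_n$ and its derivatives of order at most three are $O(\delta_n(1+|\xi|)^{-3})$. Moreover,*
$$\sum_kr_n(k)\big(u+|b^{(n)}(k)|+\delta_n\big)\le K. \tag{16}$$

PROOF. *Step* 1. *Rates and means.* Let $\nu'$ be the density of $\nu$. For $k<n/2$, a beta integral gives $r_n(k)=2/(n+1)$ under the Yule model. Under the uniform model, it gives
$$r_n(k)=n^{-1}\nu'(k/n)\big(1+O(1/k)\big).$$
For $k=n/2$, both expressions are halved.

By (3), under the Yule model $G$ is $2\,dy/y$ plus a unit mass at $1$. Hence $g_n(m)=2/m$ for $m<n$. Under the uniform model, $G(dy)=dy/(y\sqrt{\pi(1-y)})$, and
$$g_n(m)=\frac1{m\sqrt\pi}\,\frac{\Gamma(n+1)\,\Gamma(n-m+1/2)}{\Gamma(n+1/2)\,\Gamma(n-m+1)}=\frac{1+O(m/n)}{m\sqrt\pi},\qquad m\le n/2.$$
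The respective values of $\mu$ are $2$ and $\sqrt\pi$.

Insert these formulas in (6). Use (8), the bound $r_{2j}(j)=O(1/j)$, and Lemma 1(a) for $m>n/2$. This gives $a_n'=\kappa/\mu+O(\delta_n)$. Hence, for some real $c_1$,
$$\mathbb E[M_n]=\frac\kappa\mu\,n\log n+c_1n+O(n^\alpha).$$
Together with the formulas for $\mathbb E[S_n]$, this shows that, uniformly in $k$,
$$b^{(n)}(k)=b(k/n)+O(\delta_n). \tag{17}$$
Under the uniform model, $|b(u)|\le Ku\log(1/u)$. In both models, $\lambda_n\delta_n\le K$. The estimate (16) follows.

*Step* 2. *Riemann sums.* For a function $F$ of $\xi$, let $\|F\|$ be the supremum of $(1+|\xi|)^3|\partial F(\xi)|$ over all $\xi$ and all derivatives $\partial$ of order $0$ to $3$. Put
$$F(u,z)(\xi)=\varphi(A_u\xi)\varphi(A_{\bar u}\xi)e^{\mathrm i\xi\cdot z}-\varphi(\xi)(1+\mathrm i\xi\cdot z).$$
This function and its gradient vanish at $\xi=0$. Since $\sum_kr_n(k)b^{(n)}(k)=0$, we have
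$$\rho_n=\sum_kr_n(k)F(u,b^{(n)}(k)).$$
The function $\varphi$ is Schwartz, and $|A_{\bar u}\xi|\ge|\xi|/4$. For $u\le1/2$ and bounded $z$, it follows that
$$\|\partial_uF\|\le K,\qquad\|\nabla_zF\|\le K(u+|z|),\qquad\|F\|\le K(u+|z|^2).$$
By (16) and (17), replacing $b^{(n)}(k)$ by $b(u)$ changes $\rho_n$ by $O(\delta_n)$ in norm.

Let $\Psi(u)=\nu'(u)F(u,b(u))$. By (2), $\int_0^{1/2}\Psi(u)\,du=0$. Under the Yule model, $\|\Psi\|$ is bounded and $\|\Psi'(u)\|\le K\log(1/u)$ is integrable. The Riemann sum is therefore $O(1/n)$.

Under the uniform model, $\|\Psi(u)\|\le Ku^{-1/2}$ and $\|\Psi'(u)\|\le Ku^{-3/2}$. The two end cells contribute $O(n^{-1/2})$. The errors from the other cells and from the factors $1+O(1/k)$ total at most $K\sum_kn^{-1/2}k^{-3/2}=O(n^{-1/2})$. □

PROOF OF THEOREM 3. Put $e_n=\varphi_n-\varphi$. By (12),
$$\lambda_ne_n(\xi)=\sum_kr_n(k)e^{\mathrm i\xi\cdot b^{(n)}(k)}\Big[\varphi_k(A_u\xi)\,e_{n-k}(A_{\bar u}\xi)+\varphi(A_{\bar u}\xi)\,e_k(A_u\xi)\Big]+\rho_n(\xi). \tag{18}$$

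*Step* 1. *Small frequencies.* Both laws are centered, so $y_n=n^2\sup_\xi|e_n(\xi)|/|\xi|^2$ is finite. By (18) and Lemma 6, it satisfies the hypothesis of Lemma 1(b) with $z_n=Kn^\alpha$. Thus $y_n\le Kn^2\varepsilon_n$. Since $n\varepsilon_n$ is nondecreasing, we obtain
$$|e_n(\xi)|\le K\varepsilon_n|\xi|^2,\qquad|e_k(A_u\xi)|\le K\varepsilon_nu|\xi|^2. \tag{19}$$

*Step* 2. *Large frequencies.* We prove by induction that, for some $L$,
$$|e_n(\xi)|\le L\varepsilon_n|\xi|^{-3},\qquad\xi\in\mathbb T_n. \tag{20}$$
Apply Lemma 4 with $p=7$ and $\eta=2^{-8}$. By Lemma 5, there is $R$ such that $|\varphi_k(A_u\xi)|\le\eta$ whenever $u>\epsilon$, $\xi\in\mathbb T_n$ and $|\xi|>R$. Enlarge $R$ so that $\mathbb T_n\subset\{|\xi|\le R\}$ for the values of $n$ not covered by Lemma 4.

For $|\xi|\le R$, (20) follows from (19) if $L$ is large. For $|\xi|>R$, the induction hypothesis gives
$$|e_{n-k}(A_{\bar u}\xi)|\le L\varepsilon_n\bar u^{-7}|\xi|^{-3}.$$
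By (1), (19), Lemma 6 and the decay of $\varphi$, the terms of (18) containing $e_k$ or $\rho_n$ total at most $K\varepsilon_n|\xi|^{-3}$. Here $K$ does not depend on $L$. Hence
$$\lambda_n|e_n(\xi)|\le\big(L(\lambda_n-c)+K\big)\varepsilon_n|\xi|^{-3}.$$
This proves (20) when $L\ge K/c$. Now (14), (19) and (20) give $\mathcal E_n\le K\varepsilon_n$.

*Step* 3. *The lower bound.* Let $Q_n$ be the quadratic Taylor polynomial of $e_n$ at $0$. It is a real quadratic form, and its coefficients are $O(\varepsilon_n)$ by (19).

Subtract from (18) its quadratic part. For $|\xi|\le1$, the multiplier of $r_n(k)e_{n-k}$ differs from $1$ by at most $K(u+|b^{(n)}(k)|)|\xi|$. The multiplier of $r_n(k)e_k$ differs from $1$ by at most $K|\xi|$. By (16), (19) and Lemma 6, the sequence
$$y_n=n^3\sup_{0<|\xi|\le1}\frac{|e_n(\xi)-Q_n(\xi)|}{|\xi|^3}$$
satisfies the hypothesis of Lemma 1(b) with $z_n=Kn^2\varepsilon_n$. Therefore
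$$|e_n(\xi)-Q_n(\xi)|\le K\varepsilon_n|\xi|^3,\qquad|\xi|\le1.$$
By (15), $Q_n(t,0)\ge c\varepsilon_nt^2$ for large $n$. Fix a small $t>0$. There is then a fixed ball around $(t,0)$ on which $\operatorname{Re}e_n\ge c\varepsilon_n$ for all large $n$.

Let $\chi\ge0$ be a nonzero smooth function supported in this ball. The function $\hat\chi(z)=\int\chi(\xi)e^{\mathrm i\xi\cdot z}d\xi$ is Schwartz. The midpoint rule for $\int f\hat\chi$ on the lattice $B_n^{-1}(\mathbb Z^2-\mathbb E[X_n])$ has error $O(n^{-2})$. Consequently,
$$c\varepsilon_n\le\left|\int e_n\chi\right|=\left|\mathbb E[\hat\chi(Z_n)]-\int f\hat\chi\right|\le K\mathcal E_n+O(n^{-2}).$$
This gives the lower bound. □
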